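\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\mouf}{\mathbb M}
\newcommand{\GG}{\mathbf G}
\newcommand{\GP}{\mathbf P}
\newcommand{\GS}{\mathbf S}
\newcommand{\GT}{\mathbf T}
\newcommand{\GU}{\mathbf U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
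\DeclareMathOperator{\Char}{char}

\begin{document}

\title{Moufang sets and structurable division algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boelaert, De Medts and Stavrova proved that, in characteristic different from $2$ and $3$, each structurable division algebra determines a Moufang set, and that the Moufang sets of all semisimple algebraic groups of relative rank one are of this form. We give a short proof of both statements, including the formulas for the permutation $\tau$ and for the Hua maps. It rests on computations with an $\mathfrak{sl}_2$-triple in a $5$-graded Lie algebra. In particular, characteristic $5$ no longer requires the classification of simple modular Lie algebras.
\end{abstract}

\maketitle

\section*{Introduction}

In a \emph{Moufang set}, every point comes with a root group, which fixes that point and permutes the other points regularly, and the root groups permute one another by conjugation. The notion is due to Tits \cite{Tits}. The motivating examples are the sets of proper parabolic subgroups of semisimple algebraic groups of relative rank one.

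De Medts and Weiss \cite{DW} attached a Moufang set with abelian root groups to each Jordan division algebra. Boelaert, De Medts and Stavrova \cite{BDMS} reached the non-abelian case by means of Allison's structurable algebras \cite{A78}. Over a field of characteristic different from $2$ and $3$, they constructed an explicit Moufang set $\mouf(\A)$ from any structurable division algebra $\A$, and they showed that every semisimple group of relative rank one has a Moufang set of this kind \cite[Theorems 5.1.6 and 5.2.1]{BDMS}.

Their proof has three substantial parts. The first is \emph{algebraicity}: the truncated exponentials in the Lie algebra $K(\A)$ must be automorphisms. In characteristic $5$, this is deduced from the classification of simple modular Lie algebras, via the structure of the group scheme $\Aut(K(\A))$ and radicals of Jordan pairs. The second is \emph{one-invertibility}, which relies on the work of Allison and Faulkner on Kantor pairs \cite{AF99} and on the theory of isotopes. The third identifies the root groups of an algebraic group with groups of exponentials, using algebras of distributions. Stavrova \cite{St} later proved algebraicity for all central simple structurable algebras, again from the classification. Barbier, De Medts and Smet \cite{BDS} construct such automorphisms over rings, in general if $30$ is invertible and otherwise family by family. Smet \cite{Sm} treats the Moufang sets of hermitian cubic norm structures in that setting.

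We prove the two theorems, and the formulas for the Hua maps, without any of these tools. Three observations make this possible. First, if $x$ has degree $1$ and an inverse $\hat x$, then $\hat x$ and the elements of non-negative degree generate the Lie algebra. Algebraicity thereby reduces to the cancellation of two terms. Second, an automorphism that is unipotent with respect to the grading is determined by what it does to the grading element. This replaces the algebras of distributions. Third, each invertible element of degree $1$ is the unit of a structurable algebra that coordinatizes the Lie algebra. We prove this directly and use it twice: it produces the algebra of an algebraic group, and it reduces one-invertibility to a single computation. The method also gives a shorter formula for $\tau$, namely \eqref{eq:tau-short}.

Several ideas are taken from earlier work. The passage from grading-reversing automorphisms to Moufang sets, and the use of the Bruhat decomposition, follow \cite{AF99,BDMS}. The reduction to $x=1$ and the solution in that case are due to Faulkner; see \cite[\S3.3]{BDMS}. Using subspaces of the Lie algebra as points is in the spirit of \cite{DM}. The coordinatization result is known in substance; see \cite{A79}, \cite[Corollary 15]{AF99} and \cite{BS}. The closest version is that of Elduque, Kamiya and Okubo \cite{EKO}, which De Medts and Smet \cite{DSm} recently combined with a Weyl element to cover characteristic $5$.

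We quote only the construction of $K(\A)$, one standard property of inverses of skew elements, and textbook facts on reductive groups. We do not revisit the other topics of \cite{BDMS}, such as the isomorphism problem and the examples.

\subsection*{Organization of the paper}

Section~\ref{se:prelim} contains the definitions. In Section~\ref{se:exp} we study exponentials and Weyl elements, and in Section~\ref{se:coord} we prove the coordinatization result. The Moufang set $\mouf(\A)$ and its Hua maps are obtained in Section~\ref{se:mouf} (Theorems~\ref{th:main} and~\ref{th:hua}). Section~\ref{se:groups} is devoted to the converse (Theorem~\ref{th:converse}).

\section{Moufang sets and structurable algebras}\label{se:prelim}

\begin{quote}
\em In the whole paper, $k$ is a field with $\Char k\neq2,3$, and all algebras are finite-dimensional over $k$.
\end{quote}
Groups act on the right, with notation $a.g$, and $g^h=h^{-1}gh$. Operators such as $\ad x$ are written on the left.

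\subsection{Moufang sets}

A general reference is \cite{DS}.

\begin{definition}
A \emph{Moufang set} is a set $X$ with $|X|\ge3$ and a family of permutation groups $(U_x)_{x\in X}$ such that $U_x$ fixes $x$ and is regular on $X\setminus\{x\}$, and $U_x^g=U_{x.g}$ for all $g\in\langle U_y\mid y\in X\rangle$. An \emph{isomorphism} is a bijection of the point sets that carries root groups to the corresponding root groups.
\end{definition}

\begin{construction}
Let $(\U,+)$ be a group and $\tau$ a permutation of $\U\setminus\{0\}$. Put $X=\U\cup\{\infty\}$ and let $\tau$ interchange $0$ and $\infty$. For $p\in\U$, let $\alpha_p$ fix $\infty$ and send $q\in\U$ to $q+p$. We write $\mouf(\U,\tau)$ for the set $X$ with the groups
\[ U_\infty=\{\alpha_p\mid p\in\U\},\qquad U_0=U_\infty^\tau,\qquad U_p=U_0^{\alpha_p}. \]
Suppose that this is a Moufang set, and let $p\ne0$. By regularity, exactly one element $\mu_p$ of $U_0\alpha_pU_0$ interchanges $0$ and $\infty$. The \emph{Hua map} of $p$ is $h_p=\tau\mu_p$.
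\end{construction}

An \emph{abstract rank one group} is a group generated by distinct nilpotent subgroups $A$ and $B$ such that each $B^a$ with $1\neq a\in A$ equals $A^b$ for some $b\in B$, and vice versa. The points of its Moufang set are the conjugates of $A$, each of which is its own root group.

\subsection{Structurable algebras}

\begin{definition}
Let $\A$ be a unital algebra with a $k$-linear involution $a\mapsto\bar a$. Put
\begin{equation}\label{eq:V}
V_{a,b}\,c=\{a,b,c\}=(a\bar b)c+(c\bar b)a-(c\bar a)b .
\end{equation}
We call $\A$ \emph{structurable} if, for all $a,b,c,d\in\A$,
\begin{equation}\label{eq:struct}
[V_{a,b},V_{c,d}]=V_{\{a,b,c\},d}-V_{c,\{b,a,d\}} .
\end{equation}
It is a \emph{structurable division algebra} if, moreover, each $x\neq0$ has a \emph{conjugate inverse}, that is, an element $\hat x=x^\wedge$ with $V_{x,\hat x}=\id$.
\end{definition}

We write $\Hh$ and $\Ss$ for the spaces of hermitian and of skew elements, $L_a$ and $R_a$ for the multiplication operators, and $\psi(a,b)=a\bar b-b\bar a$. The \emph{center} of $\A$ consists of the hermitian elements that commute and associate with all elements. The conjugate inverse is unique, and if $s\in\Ss$ has one, then
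\begin{equation}\label{eq:skewinv}
\hat s\in\Ss\quad\text{and}\quad L_sL_{\hat s}=L_{\hat s}L_s=-\id ;
\end{equation}
see \cite[\S6 and Proposition 11.1]{AH}.

\begin{construction}[{\cite[\S3]{A79}}]\label{con:K}
For each structurable algebra $\A$ there is a graded Lie algebra $K(\A)=\bigoplus_{i=-2}^2K_i$ as follows. The component $K_0$ is the Lie subalgebra of $\End(\A)$ spanned by the $V_{a,b}$. For $\sigma=\pm1$, the components $K_\sigma=\{a_\sigma\mid a\in\A\}$ and $K_{2\sigma}=\{s_{2\sigma}\mid s\in\Ss\}$ are copies of $\A$ and of $\Ss$. For $a,b,c\in\A$ and $s,t\in\Ss$,
\begin{equation}\label{eq:table}
\begin{aligned}
[a_1,b_{-1}]&=-2V_{a,b}, & [a_\sigma,b_\sigma]&=-2\psi(a,b)_{2\sigma},\\
[V_{a,b},c_1]&=\{a,b,c\}_1, & [V_{a,b},c_{-1}]&=-\{b,a,c\}_{-1},\\
[s_{2\sigma},a_{-\sigma}]&=(sa)_\sigma, & [s_2,t_{-2}]&=L_sL_t .
\end{aligned}
\end{equation}
We use the scaling of \cite[Definition 3.2.1]{BDMS}. In terms of Allison's copies $a_\pm$ and $s_\pm$, it is $a_1=a_+$, $a_{-1}=-2a_-$, $s_2=-\half s_+$, $s_{-2}=-2s_-$.
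\end{construction}

Since $s_{2\sigma}=-\frac14[s_\sigma,1_\sigma]$, the element $\zeta=V_{1,1}=\id$ of $K_0$ acts on each $K_i$ as multiplication by $i$.

\section{Exponentials in $5$-graded Lie algebras}\label{se:exp}

We now establish algebraicity and collect what we need about Weyl elements.

\begin{quote}
\em In Sections~\ref{se:exp} and~\ref{se:coord}, $\LL=\bigoplus_{i=-2}^2\LL_i$ is a graded Lie algebra with an element $\zeta\in\LL_0$ such that $[\zeta,a]=ia$ for all $a\in\LL_i$.
\end{quote}
As $-2,\dots,2$ are distinct in $k$, the $\LL_i$ are the eigenspaces of $\ad\zeta$. Replacing $\zeta$ by $-\zeta$ reverses the grading, so each statement below has a mirror image, which we use freely. We put $\NN_\pm=\LL_{\pm1}\oplus\LL_{\pm2}$.

\begin{definition}
For $v\in\NN_+\cup\NN_-$, the linear bijection $\exp(v)$ of $\LL$ is given by
\[ a.\exp(v)=\sum_{n=0}^4\frac1{n!}(\ad v)^na . \]
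An element $a\in\LL_i$ with $i\ne0$ is \emph{invertible} if there is an element $\hat a\in\LL_{-i}$, its \emph{inverse}, with $[\hat a,a]=\frac2i\zeta$. In that case $a$ is an inverse of $\hat a$.
\end{definition}

If $x\in\LL_1$ is invertible, then $E=\ad x$ and $F=\ad\hat x$ satisfy
\begin{equation}\label{eq:EF}
FE-EF=2i\quad\text{on }\LL_i .
\end{equation}

\begin{lemma}\label{le:gen}
\begin{enumerate}[\rm(i)]
\item If $a\in\LL_i$ is invertible, then $\ad a$ is injective on $\LL_{-i}$. In particular, $\hat a$ is unique.
\item If $x\in\LL_1$ is invertible, then $\LL_{\ge0}$ and $\hat x$ generate $\LL$.
\item Let $\varphi$ be a linear map between two Lie algebras. The elements $a$ such that $\varphi[a,b]=[\varphi a,\varphi b]$ for all $b$ form a subalgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\LL_1$ be invertible, $t\in\LL_{-2}$ and $z\in\LL_{-1}$. By \eqref{eq:EF}, $FEt=-4t$ and $FEz=EFz-2z$. Hence $F^2Ez=-6Fz$, and
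\[ -12z=(EF^2+6F)Ez . \]
Since $Ez\in\LL_0$ and $Et\in\LL_{-1}$, this proves (ii), and also (i) for $i=1$. If $s\in\LL_2$ is invertible, then $[\hat s,[s,t]]=-2t$, which gives (i) for $i=2$. Part (iii) follows from $[[a,a'],b]=[a,[a',b]]-[a',[a,b]]$.
\end{proof}

\begin{proposition}\label{pr:alg}
Let $x\in\LL_1$ be zero or invertible, and let $s\in\LL_2$. Then $\exp(x+s)$ is an automorphism of $\LL$.
\end{proposition}

\begin{proof}
Let $v\in\NN_+$, $D=\ad v$, $a\in\LL_i$ and $b\in\LL_j$. Leibniz' rule gives
\begin{equation}\label{eq:defect}
[a.\exp(v),b.\exp(v)]-[a,b].\exp(v)=\sum_{\substack{m,n\le4\\ m+n\ge5}}\frac{[D^ma,D^nb]}{m!\,n!}.
\end{equation}
For reasons of degree, the right hand side is zero if $i+j\ge-2$, and it is always zero if $v\in\LL_2$. Since $[x,s]=0$, we have $\exp(x+s)=\exp(x)\exp(s)$. It therefore remains to treat an invertible $v=x$.

By Lemma~\ref{le:gen}(ii) and (iii), it suffices to show that \eqref{eq:defect} vanishes for $a=\hat x$ and $b\in\LL_{-2}$. Here $Da=-2\zeta$, $D^2a=2x$ and $D^3a=0$. The term with $(m,n)=(2,4)$ has degree $3$, so the sum equals
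\[ \tfrac1{24}[-2\zeta,D^4b]+\tfrac1{12}[2x,D^3b]=-\tfrac16D^4b+\tfrac16D^4b=0. \qedhere \]
\end{proof}

Notice that $\zeta.\exp(x+s)=\zeta-x-2s$ for all $x\in\LL_1$ and $s\in\LL_2$. Thus $v\mapsto\zeta.\exp(v)$ is a bijection from $\NN_+$ to $\zeta+\NN_+$.

\begin{lemma}\label{le:rigid}
Let $g\in\Aut(\LL)$ satisfy $a.g-a\in\LL_{>i}$ for all $i$ and all $a\in\LL_i$. Then $g=\exp(v)$, where $v\in\NN_+$ is determined by $\zeta.g=\zeta.\exp(v)$. In particular, if $v,v'\in\NN_+$ and $\exp(v),\exp(v')\in\Aut(\LL)$, then
\begin{equation}\label{eq:law}
\exp(v)\exp(v')=\exp\bigl(v+v'+\half[v',v]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\zeta.g$ and let $a\in\LL_i$. Both $a.g$ and $a.\exp(v)$ lie in the kernel of $\ad\eta-i$; for the latter, apply \eqref{eq:defect} to the pair $\zeta,a$. Their difference lies in $\LL_{>i}$. On that space $\ad\eta-i$ is triangular with diagonal entries in $\{1,2,3,4\}$, so it is injective. Hence $a.g=a.\exp(v)$. To obtain \eqref{eq:law}, compare the images of $\zeta$.
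\end{proof}

Let $a\in\LL_i$ be invertible and put $h=\frac2i\zeta$. The automorphisms $\exp(a)$ and $\exp(\hat a)$ fix $a$ and $\hat a$, respectively, and
\begin{align*}
h.\exp(a)&=h-2a, & \hat a.\exp(a)&=\hat a-h+a,\\
h.\exp(\hat a)&=h+2\hat a, & a.\exp(\hat a)&=a+h+\hat a .
\end{align*}
Consequently, the \emph{Weyl element} $w_a=\exp(\hat a)\exp(a)\exp(\hat a)$ satisfies
\begin{equation}\label{eq:weyl}
a.w_a=\hat a,\qquad \hat a.w_a=a,\qquad \zeta.w_a=-\zeta .
\end{equation}
In particular, it maps each $\LL_j$ onto $\LL_{-j}$.

\begin{lemma}\label{le:sl2}
Let $e\in\LL_1$ be invertible. Put $f=\hat e$, $w=w_e$, $E=\ad e$, $F=\ad f$, $\Hh=\LL_1\cap\ker E$ and $\Ss=F\LL_2$.
\begin{enumerate}[\rm(i)]
\item We have $\LL_2=E\LL_1$ and $\LL_1=\Hh\oplus\Ss$, and $F$ is injective on $\LL_2$.
\item We have $w^2=\id$, and each $d\in\LL_0$ with $d.w=-d$ lies in $F\Hh$.
\item For $a=h+s\in\Hh\oplus\Ss$, put $\bar a=h-s$. Then
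\[ (Fa).w=-F\bar a\qquad\text{and}\qquad F^2a=2(2\bar a-a).w . \]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:EF}, $EF=-4$ on $\LL_2$, which gives (i). Next, $EF=-2$ on $\Hh$ and $EF=-6$ on $\Ss$, so $\LL_0=(\LL_0\cap\ker E)\oplus F\LL_1$. Hence $\LL_{\ge0}$ is spanned by the elements $v^{(n)}=F^nv/n!$ with $v\in\LL_i\cap\ker E$ and $0\le n\le i\le2$.

By \eqref{eq:weyl}, $\exp(f)w=w\exp(e)$, that is, $w=\exp(e)\exp(f)\exp(e)$. For $v$ as above, it follows that $(v.w).\exp(-e)=v.\exp(f)$. Compare the components of degree $n-i$, using $E^n(v.w)=(F^nv).w$. This yields
\[ v^{(n)}.w=(-1)^nv^{(2i-n)}\qquad(0\le n\le2i). \]
So $w^2$ is the identity on $\LL_{\ge0}$, and hence also on $\NN_-=\NN_+.w$. The cases $i=1$ and $i=2$ give (iii) for $a\in\Hh$ and for $a\in\Ss$. The case $i=0$ shows that $w$ fixes $\LL_0\cap\ker E$ pointwise. Since $w$ is $\id$ on $F\Ss$ and $-\id$ on $F\Hh$, (ii) follows.
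\end{proof}

\section{Structurable algebras from $5$-graded Lie algebras}\label{se:coord}

We keep the notation of Lemma~\ref{le:sl2}. Let $\LL'$ be the subalgebra generated by $\LL_1$ and $\LL_{-1}$. By Lemma~\ref{le:sl2}(i) and its mirror image, $\LL'=\NN_-\oplus[\LL_1,\LL_{-1}]\oplus\NN_+$.

\begin{proposition}\label{pr:coord}
Let $e\in\LL_1$ be invertible. Then $\A=\LL_1$ can be made into a structurable algebra with unit $e$, in such a way that there is a surjective graded homomorphism $\pi\colon\LL'\to K(\A)$ with the following properties:
\begin{enumerate}[\rm(i)]
\item $\pi$ is bijective in each non-zero degree, and $\pi(a)=a_1$ for $a\in\LL_1$;
\item $\pi(d)=(\ad d)|_{\LL_1}$ for $d\in\LL'_0$; in particular, $\pi(\zeta)=\zeta$.
\end{enumerate}
If all non-zero elements of $\LL_1$ are invertible, then $\A$ is a division algebra.
\end{proposition}

\begin{proof}
For $a,b,c\in\A$, define
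\[ V_{a,b}\,c=\{a,b,c\}=-\half[[a,b.w],c],\qquad T_a=V_{a,e}=\half\ad(Fa)|_{\A}. \]
For $s\in\Ss$, let $s_2$ be the element of $\LL_2$ with $[s_2,f]=s$. We define the product by
\[ hc=T_hc\quad(h\in\Hh),\qquad sc=[s_2,c.w]\quad(s\in\Ss). \]
We have $e\in\Hh$, $T_e=\id$, $he=-\half EFh=h$ and $se=s$, so $e$ is a unit. Moreover, $[e,a.w]=(Fa).w=-F\bar a$, and therefore $V_{e,a}=T_{\bar a}$.

\smallskip\noindent\textbf{Step 1.} \emph{We have $T_ac=ac+c(a-\bar a)$.}

This is clear for $a\in\Hh$, so let $a=s\in\Ss$. Apply $F^2$ to $[s_2,c]=0$. Since $Fs_2=-s$, Lemma~\ref{le:sl2}(iii) gives
\[ s(2\bar c-c)=T_sc-2T_cs . \]
For $c\in\Hh$ this reads $T_sc=sc+2cs$. For $c\in\Ss$ it reads $-3sc=T_sc-2T_cs$, and by symmetry $-3cs=T_cs-2T_sc$. Again $T_sc=sc+2cs$.

\smallskip\noindent\textbf{Step 2.} \emph{We have $\psi(a,c):=a\bar c-c\bar a\in\Ss$, $[a,c]=-2\psi(a,c)_2$, and}
\begin{equation}\label{eq:anti}
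\{a,b,c\}-\{c,b,a\}=\psi(a,c)b .
\end{equation}

Write $[a,c]=-2r_2$ with $r\in\Ss$. By the Jacobi identity, $\{a,b,c\}-\{c,b,a\}=[r_2,b.w]=rb$. Taking $b=e$ and using Step 1, we find $r=T_ac-T_ca=a\bar c-c\bar a$.

\smallskip\noindent\textbf{Step 3.} \emph{We have $a\bar b+b\bar a\in\Hh$ and}
\begin{equation}\label{eq:sym}
\{a,b,c\}+\{b,a,c\}=(a\bar b+b\bar a)c .
\end{equation}

The element $[a,b.w]+[b,a.w]$ is negated by $w$, so it lies in $F\Hh$. Thus $V_{a,b}+V_{b,a}=L_h$ for some $h\in\Hh$. By \eqref{eq:anti} and Step 1,
\[ \{a,b,e\}=T_{\bar b}\,a+(a-\bar a)b=a\bar b+\bar ba-\bar ab . \]
Hence $h=\{a,b,e\}+\{b,a,e\}=a\bar b+b\bar a$.

\smallskip\noindent\textbf{Step 4.} \emph{The algebra $\A$ is structurable.}

Since $a\bar b+b\bar a\in\Hh$ and $a\bar b-b\bar a\in\Ss$, we have $\overline{a\bar b}=b\bar a$. So the bar is an involution. Let $\Delta(a,b,c)$ be the difference between $\{a,b,c\}$ and the right hand side of \eqref{eq:V}. By \eqref{eq:sym} and \eqref{eq:anti},
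\[ \Delta(a,b,c)=-\Delta(b,a,c)=-\Delta(c,a,b). \]
Applying this three times gives $\Delta=-\Delta$, so \eqref{eq:V} holds. Now let $d=-\half[a,b.w]$. Then $d.w=\half[b,a.w]$, and so
\begin{equation}\label{eq:d}
[d,c]=\{a,b,c\},\qquad [d,c.w]=-\{b,a,c\}.w .
\end{equation}
As $\ad d$ is a derivation, this implies \eqref{eq:struct}.

\smallskip\noindent\textbf{Step 5.} \emph{Construction of $\pi$.}

Define $\pi$ on $\LL'_0$ by (ii), and let it send $a$, $a.w$, $s_2$, $s_2.w$ to the elements $a_1$, $a_{-1}$, $s_2$, $s_{-2}$ of $K(\A)$. By Lemma~\ref{le:gen}(iii), we only have to check the brackets in which one factor has degree $\pm1$. These agree with \eqref{eq:table} by the definitions of $V_{a,b}$ and $sc$, by Step 2 and by \eqref{eq:d}, together with the images of these relations under $w$.

Finally, if $x\in\LL_1$ has inverse $y.w$, then $[x,y.w]=-2\zeta$, so $V_{x,y}=\id$.
\end{proof}

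\section{Moufang sets from structurable division algebras}\label{se:mouf}

\begin{quote}
\em In this section, $\A$ is a structurable division algebra and $\LL=K(\A)$.
\end{quote}

We first translate the notions of Section~\ref{se:exp}. The element $1_1$ has inverse $1_{-1}$; let $w$ be its Weyl element. The spaces $\Hh$ and $\Ss$ of Lemma~\ref{le:sl2} are the copies in $K_1$ of the hermitian and the skew elements, and \eqref{eq:table} gives
\[ Fa_1=2V_{a,1},\qquad F^2a_1=2(2\bar a-a)_{-1}. \]
Since $a\mapsto2\bar a-a$ is bijective, Lemma~\ref{le:sl2} shows that $w$ interchanges $a_1$ and $a_{-1}$. Hence it also interchanges $s_2$ and $s_{-2}$. By \eqref{eq:table} and \eqref{eq:skewinv}, every non-zero $a_i$ with $i\ne0$ is invertible, with inverse $(\hat a)_{-i}$. (For $i<0$, apply $w$.)

For $x\in\A$ and $r\in\Ss$, put
\[ q_x(r)=\tfrac16\psi\bigl(x,\{x,rx,x\}\bigr). \]
With $E=\ad x_1$, we read off from \eqref{eq:table} that
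\begin{equation}\label{eq:powers}
\begin{gathered}
Ea_{-1}=-2V_{x,a},\qquad E^2a_{-1}=2\{x,a,x\}_1,\\
Er_{-2}=-(rx)_{-1},\qquad E^3r_{-2}=-2\{x,rx,x\}_1,\qquad E^4r_{-2}=24\,q_x(r)_2 .
\end{gathered}
\end{equation}
For $s,r\in\Ss$ we also have
\begin{equation}\label{eq:ss}
[s_2,[s_2,r_{-2}]]=-2\bigl(s(rs)\bigr)_2 .
\end{equation}
Indeed, $d=[s_2,r_{-2}]$ satisfies $[d,1_{-1}]=-(rs)_{-1}$ and $[d,s_1]=(s(rs))_1$. Hence $[[s_2,d],1_{-1}]=-2(s(rs))_1$.

\begin{definition}\label{def:U}
Let $\U=\A\times\Ss$, with the group operation
\[ (x,s)+(y,t)=\bigl(x+y,\ s+t+\psi(x,y)\bigr). \]
For $p=(x,s)\in\U$, put $e_\pm(p)=\exp(x_{\pm1}+s_{\pm2})$. By Proposition~\ref{pr:alg} and \eqref{eq:law}, $e_\pm$ is an isomorphism from $\U$ onto a subgroup $U_\pm$ of $\Aut(\LL)$. We have $e_\pm(p)^w=e_\mp(p)$, and $w$ lies in $G=\langle U_+,U_-\rangle$.
\end{definition}

The next result says that all non-zero elements of $\U$ are one-invertible in the sense of \cite{AF99}.

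\begin{proposition}\label{pr:inv}
Let $0\ne p=(x,s)\in\U$. Put $(u,t)=(\hat x,0)$ if $s=0$, put $(u,t)=(0,\hat s)$ if $x=0$, and otherwise put
\[ u=-\hat s\bigl((q_{\hat x}(s)+\hat s)^\wedge\hat x\bigr),\qquad t=\bigl(s+q_x(\hat s)\bigr)^\wedge . \]
The elements inverted here are non-zero. With $p^\ell=(u-tx,t)$ and $p^r=(u+tx,t)$, the automorphism
\[ m_p=e_-(p^r)\,e_+(p)\,e_-(p^\ell) \]
maps $\zeta$ to $-\zeta$. If $x\neq0$, then $x-s\hat x\ne0$, and $p^\ell=\bigl(y,-\half\psi(y,\hat x)\bigr)$ with $y=(x-s\hat x)^\wedge$.
\end{proposition}

\begin{proof}
If $x=0$ or $s=0$, then $m_p$ is a Weyl element, and \eqref{eq:weyl} applies. So let $x\neq0$ and $s\ne0$.

\smallskip\noindent\textbf{Step 1.} \emph{We may assume that $x=1$.}

Write $\xi=x_1$ and $\rho=s_2$. By \eqref{eq:powers} and its image under $w$,
\[ t_{-2}=\bigl(\rho+\tfrac1{24}(\ad\xi)^4\hat\rho\bigr)^\wedge,\qquad
u_{-1}=-\Bigl[\hat\rho,\bigl[\bigl(\tfrac1{24}(\ad\hat\xi)^4\rho+\hat\rho\bigr)^\wedge,\hat\xi\,\bigr]\Bigr]. \]
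Similarly, $(tx)_{-1}=[t_{-2},\xi]$, $y_{-1}=(\xi-[\rho,\hat\xi])^\wedge$ and $-\half\psi(y,\hat x)_{-2}=\frac14[y_{-1},\hat\xi]$. The whole statement thus depends only on the graded Lie algebra $\LL$ and the elements $\zeta,\xi,\rho$.

Apply Proposition~\ref{pr:coord} with $e=\xi$. Here $\LL'=\LL$, and $\pi$ is injective because $K_0$ acts faithfully on $K_1$. We obtain a structurable division algebra $\A'$ and a graded isomorphism $\LL\to K(\A')$ that sends $\zeta$ to $\zeta$ and $\xi$ to $1_1$.

\smallskip\noindent\textbf{Step 2.} \emph{For $x=1$, we have $s+\hat s\neq0$, and}
\begin{equation}\label{eq:ut}
u\in\Hh,\qquad su=t,\qquad st=ts=u-1,\qquad L_u=\id+L_sL_t=(\id-L_s^2)^{-1}.
\end{equation}

Since $\hat1=1$ and $q_1=\id$, the formulas become $t=(s+\hat s)^\wedge$ and $u=-\hat st$. Suppose that $\hat s=-s$. Then $s^2=1$ by \eqref{eq:skewinv}, so $a=1+s$ satisfies $V_{a,a}=L_{a\bar a}=0$. This means that $[a_1,a_{-1}]=0$, contrary to Lemma~\ref{le:gen}(i).

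By \eqref{eq:skewinv}, we now have $su=t$ and $L_t=-(L_s-L_s^{-1})^{-1}=L_s(\id-L_s^2)^{-1}$. In particular, $L_s$ and $L_t$ commute. So $w$ maps $[s_2,t_{-2}]=L_sL_t$ to $[s_{-2},t_2]=-L_sL_t$. By Lemma~\ref{le:sl2}(ii), $L_sL_t=V_{h,1}=L_h$ for some $h\in\Hh$, and evaluation at $1$ gives $h=st$. Finally, $u=(\id-L_s^2)^{-1}1=(\id+L_sL_t)1=1+h$, and \eqref{eq:ut} follows.

\smallskip\noindent\textbf{Step 3.} \emph{For $x=1$, we have $\zeta.m_p=-\zeta$.}

Since $e_+(p)=\exp(1_1)\exp(s_2)$, the claim is equivalent to
\begin{equation}\label{eq:key}
\bigl(\zeta+(u+t)_{-1}+2t_{-2}\bigr).\exp(1_1)=\bigl(-\zeta+(u-t)_{-1}+2t_{-2}\bigr).\exp(-s_2).
\end{equation}
As $u$ is hermitian and $t$ is skew, \eqref{eq:table} and \eqref{eq:powers} give
\begin{align*}
\zeta.\exp(1_1)&=\zeta-1_1,\\
u_{-1}.\exp(1_1)&=u_{-1}-2L_u+u_1,\\
t_{-1}.\exp(1_1)&=t_{-1}-2V_{1,t}-3t_1-4t_2,\\
t_{-2}.\exp(1_1)&=t_{-2}-t_{-1}+V_{1,t}+t_1+t_2 .
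\end{align*}
So the left hand side of \eqref{eq:key} is
\[ 2t_{-2}+(u-t)_{-1}+(\id-2L_u)+(u-1-t)_1-2t_2 . \]
By \eqref{eq:table} and \eqref{eq:ss}, the right hand side is
\[ 2t_{-2}+(u-t)_{-1}-(\id+2L_sL_t)+(st-su)_1-2\bigl(s+s(ts)\bigr)_2 . \]
The two agree by \eqref{eq:ut}.

\smallskip\noindent\textbf{Step 4.} \emph{For $x=1$, we have $u-t=(1-s)^\wedge$ and $t=-\half\psi(u-t,1)$.}

The second equality is immediate. By Step 2, $L_{u\pm t}=L_{1\mp s}^{-1}$, and applying the involution gives $R_{u\pm t}=R_{1\mp s}^{-1}$. Hence
\[ V_{1-s,u-t}=L_{(1-s)(u+t)}+R_{1-s}R_{u+t}-R_{u-t}R_{1+s}=\id . \qedhere \]
\end{proof}

This is all we need for the first main theorem.

\begin{theorem}\label{th:main}
Let $\A$ be a structurable division algebra over a field of characteristic different from $2$ and $3$, and let $\U$ be as in Definition~\ref{def:U}. For $0\neq x\in\A$ and $0\ne s\in\Ss$, put
\begin{gather*}
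(x,0).\tau=(-\hat x,0),\qquad (0,s).\tau=(0,-\hat s),\\
(x,s).\tau=\Bigl(\hat s\bigl((q_{\hat x}(s)+\hat s)^\wedge\hat x\bigr)+\bigl(s+q_x(\hat s)\bigr)^\wedge x,\ -\bigl(s+q_x(\hat s)\bigr)^\wedge\Bigr).
\end{gather*}
Then $\tau$ is a permutation of $\U\setminus\{0\}$, and $\mouf(\A):=\mouf(\U,\tau)$ is a Moufang set. The group $G$ is an abstract rank one group with respect to $U_+$ and $U_-$, and its Moufang set is isomorphic to $\mouf(\A)$. Moreover, for $x\neq0$ and all $s\in\Ss$,
\begin{equation}\label{eq:tau-short}
(x,s).\tau=\bigl(-y,\ \half\psi(y,\hat x)\bigr),\qquad\text{where }y=(x-s\hat x)^\wedge .
\end{equation}
\end{theorem}

\begin{proof}
By definition $p.\tau=-p^\ell$, so \eqref{eq:tau-short} is contained in Proposition~\ref{pr:inv}.

Let $X$ be the $G$-orbit of the subspace $\NN_+$. For $N=\NN_+.g\in X$, put $U_N=U_+^g$. This group consists of the truncated exponentials of the elements of $N$, so it does not depend on $g$. Clearly $U_N^g=U_{N.g}$ for all $N\in X$ and $g\in G$.

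The group $U_\pm$ fixes $\NN_\pm$. Put $\infty=\NN_+$ and $[p]=\NN_-.e_+(p)$ for $p\in\U$, so that $[p]\neq\infty$. If $p\ne0$, then $\NN_-.m_p=\NN_+$ by Proposition~\ref{pr:inv}, and therefore
\begin{equation}\label{eq:point}
[p]=\NN_+.e_-(p.\tau).
\end{equation}
In particular, $[p]\ne[0]$. Thus $U_+$ is regular on the set of points $[p]$, with $[q].e_+(p)=[q+p]$. Next, $w$ interchanges $\infty$ and $[0]$, and \eqref{eq:point} gives
\[ [p].w=\NN_+.w\,e_+(p.\tau)=[p.\tau]\qquad(p\neq0). \]
So $\tau$ is a permutation. Since $U_+$ and $w$ generate $G$, we also conclude that $X=\{\infty\}\cup\{[p]\mid p\in\U\}$. Hence $X$ with the groups $U_N$ is a Moufang set, and $p\mapsto[p]$ identifies it with $\mouf(\U,\tau)$.

The groups $U_\pm$ are nilpotent of class at most $2$. By \eqref{eq:point}, $U_-^{e_+(p)}=U_+^{e_-(p.\tau)}$ for $p\ne0$, and conjugation by $w$ gives the symmetric condition. So $G$ is an abstract rank one group. As $N$ is the only fixed point of $U_N$, the map $N\mapsto U_N$ is an equivariant bijection from $X$ onto the set of conjugates of $U_+$.
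\end{proof}

We also recover the Hua maps, in the form given in \cite[\S5.1]{BDMS}.

\begin{theorem}\label{th:hua}
Let $0\ne p=(x,s)\in\U$, let $z$ be the first component of $p^r$, and put
\[ Pa=\bigl\{x,\ a+\tfrac23\psi(z,a)x,\ x\bigr\}+s\bigl(a+2\psi(z,a)x\bigr)\qquad(a\in\A). \]
Then, for all $(a,r)\in\U$,
\[ (a,r).h_p=\bigl(Pa,\ q_x(r)+\psi(x,s(rx))-s(rs)\bigr)=\bigl(Pa,\ \half\psi(Pr,P1)\bigr). \]
\end{theorem}

\begin{proof}
The automorphism $m_p$ reverses the grading, so it induces $\mu_p$ on $X$. Thus $h_p$ is induced by $wm_p$, which fixes $[0]$ and conjugates $e_+(a,r)$ to $\exp(a_{-1}.m_p+r_{-2}.m_p)$. It remains to compute these two terms.

The map $e_-(p^\ell)^{-1}$ preserves the component of highest degree. So $a_{-1}.m_p$ is the component of degree $1$ of
\[ a_{-1}.e_-(p^r)e_+(p)=\bigl(a_{-1}-2\psi(z,a)_{-2}\bigr).e_+(p), \]
and $r_{-2}.m_p$ is the component of degree $2$ of $r_{-2}.e_+(p)$. Let $E=\ad x_1$ and $D=\ad s_2$. By \eqref{eq:powers} and \eqref{eq:ss},
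\begin{align*}
a_{-1}.m_p&=(\half E^2+D)a_{-1}-2(\tfrac16E^3+DE)\psi(z,a)_{-2}=(Pa)_1,\\
r_{-2}.m_p&=(\tfrac1{24}E^4+\half EDE+\half D^2)r_{-2}=\bigl(q_x(r)+\psi(x,s(rx))-s(rs)\bigr)_2 .
\end{align*}
The second expression for $h_p$ follows from $r_{-2}=-\frac14[r_{-1},1_{-1}]$.
\end{proof}

\section{Structurable division algebras from algebraic groups}\label{se:groups}

Let $\GG$ be a connected semisimple algebraic $k$-group of $k$-rank one. The points of its Moufang set $\mouf(\GG)$ are the proper parabolic $k$-subgroups $\GP$. The root group at $\GP$ is $\mathcal R_u(\GP)(k)$, acting by conjugation. We let $\GG$ act on $\LL=\Lie(\GG)$ by $a.g=\Ad(g^{-1})a$. We use the following standard facts; see \cite[\S\S14, 18, 20--22]{Bo}.

\begin{enumerate}[(G1)]
\item The central isogeny from $\GG$ onto its adjoint group preserves the $k$-rank. It induces a bijection between the parabolic $k$-subgroups and $k$-isomorphisms between their unipotent radicals. If $\GG$ is adjoint, then $\Ad$ is faithful, and the roots of a maximal torus generate its character group.

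\item Let $\GS$ be a maximal $k$-split torus. There is a root $\alpha$ of $\GS$ such that $\LL=\bigoplus_{i=-2}^2\LL_i$, where $\LL_i$ is the weight space of $i\alpha$. There are opposite parabolic $k$-subgroups $\GP_\pm$ whose unipotent radicals $\GU_\pm$ have Lie algebras $\NN_\pm$, and $\GU_+\cap\GP_-=1$. The points of $\mouf(\GG)$ other than $\GP_+$ are the pairwise distinct groups $\GP_-^u$ with $u\in\GU_+(k)$. Each element of $\GG(k)\setminus\GP_-(k)$ lies in $\GU_-(k)\,m\,\GU_-(k)$ for some $m\in\GG(k)$ that inverts $\GS$.

\item Let $\GT\supseteq\GS$ be a maximal $k$-torus; it splits over a separable closure $k_s$. Say that a root $\gamma$ of $\GT$ has degree $i$ if $\gamma|_{\GS}=i\alpha$. Over $k_s$, each root space is spanned by a vector $e_\gamma$, and $2\gamma$ is not a root. We can arrange that $H_\gamma=[e_\gamma,e_{-\gamma}]$ multiplies $e_\delta$ by the Cartan integer $\langle\delta,\gamma^\vee\rangle$. The group $\GU_+(k_s)$ is generated by root elements $x_\gamma(c)$ with $\deg\gamma>0$ and $c\in k_s$. If $a$ has weight $\chi$, then $a.x_\gamma(c)$ is the sum of $a+c[e_\gamma,a]$ and vectors of weights $\chi+n\gamma$ with $n\ge2$.
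\end{enumerate}

\begin{theorem}\label{th:converse}
Let $\GG$ be a connected semisimple algebraic group of $k$-rank one over a field $k$ with $\Char k\neq2,3$. Then $\mouf(\GG)\cong\mouf(\A)$ for a central simple structurable division algebra $\A$ over some finite separable extension $l$ of $k$.
\end{theorem}

\begin{proof}
By (G1), we may assume that $\GG$ is adjoint. Then $\alpha$ generates the character group of $\GS$, so there is an element $\zeta\in\Lie(\GS)$ with $d\alpha(\zeta)=1$. We are now in the setting of Section~\ref{se:exp}.

\smallskip\noindent\textbf{Step 1.} \emph{The action on $\LL$ maps $\GU_\pm(k)$ bijectively onto $\exp(\NN_\pm)$.}

By (G3) and Lemma~\ref{le:rigid}, each $u\in\GU_+(k_s)$ acts as $\exp(v)$ for a unique $v\in\NN_+\otimes k_s$. The map $u\mapsto v$ is injective by (G1), and it commutes with the Galois group. Since $\zeta.x_\gamma(c)=\zeta+c[e_\gamma,\zeta]=\zeta.\exp(ce_\gamma)$, its image contains all $ce_\gamma$ with $\deg\gamma>0$. By \eqref{eq:law}, the image then contains $\LL_2\otimes k_s$, and hence all of $\NN_+\otimes k_s$. Now take Galois invariants. The same argument applies to $\GU_-$.

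\smallskip\noindent\textbf{Step 2.} \emph{Every non-zero $x\in\LL_1$ is invertible.}

By Step 1, $\exp(x)$ is induced by some $1\ne u\in\GU_+(k)$. By (G2), $u'u=mu''$ for certain $u',u''\in\GU_-(k)$ and some $m$ with $\zeta.m=-\zeta$. Write $\zeta.u'=\zeta+z+t$ with $z\in\LL_{-1}$ and $t\in\LL_{-2}$. Then $(\zeta+z+t).\exp(x)\in-\zeta+\NN_-$. In degree $0$, this says that
\[ \bigl[x,\ z+\half[x,t]\bigr]=-2\zeta . \]

\smallskip\noindent\textbf{Step 3.} \emph{There is a structurable division $k$-algebra $\A$ with $\mouf(\GG)\cong\mouf(\A)$.}

Choose $0\ne e\in\LL_1$, and let $\A$ and $\pi\colon\LL'\to K(\A)$ be as in Proposition~\ref{pr:coord}. By Step 2, $\A$ is a division algebra. For $v\in\NN_\pm$, the map $\pi$ intertwines $\exp(v)|_{\LL'}$ and $\exp(\pi v)$. So Step 1 gives a homomorphism
\[ \theta\colon\langle\GU_+(k),\GU_-(k)\rangle\to G\qquad\text{with}\qquad\pi(a.g)=\pi(a).\theta(g), \]
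which maps $\GU_\pm(k)$ isomorphically onto $U_\pm$. Consider the $\theta$-equivariant map $\GP\mapsto\pi(\Lie\mathcal R_u(\GP))$. In the notation of the proof of Theorem~\ref{th:main}, it sends $\GP_+$ to $\infty$ and $\GP_-^u$ to $[0].\theta(u)$. It is therefore a bijection onto $X$, and it carries root groups to the corresponding root groups.

\smallskip\noindent\textbf{Step 4.} \emph{The algebra $\A$ is simple, and its center $l$ is a separable field extension of $k$.}

An ideal that is stable under the involution and contains some $x\ne0$ contains $\{x,\hat x,1\}=1$. So $\A$ is simple. In particular, $c\A=\A$ for $0\neq c\in l$, and $l$ is a field.

For $c\in l$, the operator $L_c$ commutes with all $V_{a,b}$, by \eqref{eq:V}. Hence it commutes, on $\A\otimes k_s=\LL_1\otimes k_s$, with $\ad H_\gamma$ for all roots $\gamma$ of degree $1$. Two distinct roots $\gamma,\delta$ of degree $1$ are not proportional. After interchanging them if necessary, we thus have $\langle\delta,\gamma^\vee\rangle\in\{0,\pm1\}$, and this differs in $k$ from $\langle\gamma,\gamma^\vee\rangle=2$. So the joint eigenspaces of these operators $\ad H_\gamma$ are the lines $k_se_\delta$. It follows that $L_c$ is diagonalizable over $k_s$, so $c$ is separable over $k$.

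Regarded over $l$, the algebra $\A$ is a central simple structurable division algebra. The formulas that define $\mouf(\A)$ do not involve the base field, so the proof is complete.
\end{proof}

\end{document}
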